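\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Om}{\Omega}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\Ln}{\mathcal{L}^{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\GSBD}{\mathrm{GSBD}}
\newcommand{\restr}{\mathbin{\llcorner}}

\title[Nonlocal approximation of the Griffith energy]{On De Giorgi's nonlocal approximation of the Griffith energy:\\ A short proof of closure and compactness}
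\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the closure and compactness theorem of Almi, Davoli, Kubin, and Tasso for continuous finite-difference approximations of the Griffith energy. It rests on two algebraic identities, applied before passing to the limit. An identity on triangles shows that fields of bounded energy are close to piecewise affine maps, which gives compactness. An identity on parallelograms turns a bound on the average over directions into a bound in every direction, so that the limit satisfies the definition of GSBD. No Korn-type inequality and no compactness theorem or characterization of GSBD is used.
\end{abstract}

\maketitle

\section{Introduction}

De Giorgi conjectured that the Mumford--Shah functional is the $\Gamma$-limit of certain double integrals of finite differences. This was proved by Gobbino \cite{Gob} and extended in \cite{GM}. In linearized elasticity, the corresponding energies see only the component of $u(x')-u(x)$ along $x'-x$. They were analyzed by Almi, Davoli, Kubin, and Tasso \cite{ADKT}, and the purpose of this paper is to simplify the proof of their main theorem.

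Let $\Om\subset\R^n$ be open and let $u\in L^0(\Om;\R^n)$ be a measurable field. For $\eps>0$, $\xi\in\R^n$, and a Borel set $E\subset\Om$, put
\[
F_{\eps,\xi}(u,E):=\frac1\eps\int_{E\cap(E-\eps\xi)}\arctan\bigg(\frac{((u(x+\eps\xi)-u(x))\cdot\xi)^2}{\eps}\bigg)\de x .
\]
Let $\gamma:=e^{-|\xi|^2}\Ln$ and $1\le p<\infty$. The energies of \cite{ADKT} are
\begin{equation}\label{e:energy}
\F^p_\eps(u,\Om):=\sup_{\mathscr B}\sum_{B\in\mathscr B}\bigg(\int_{\R^n}F_{\eps,\xi}(u,B)^p\de\gamma(\xi)\bigg)^{1/p},
\end{equation}
where $\mathscr B$ ranges over the finite families of disjoint open balls in $\Om$. (The integrand vanishes outside $(\Om-\Om)/\eps$, which is the domain of integration written in \cite{ADKT}.) The limit densities are, for a symmetric matrix $M$,
\begin{equation}\label{e:densities}
\varphi_p(M):=\bigg(\int_{\R^n}|M\xi\cdot\xi|^{2p}\de\gamma\bigg)^{1/p},\qquad
\beta_p:=\frac\pi2\bigg(\int_{\R^n}|\xi_1|^p\de\gamma\bigg)^{1/p}.
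\end{equation}

\begin{theorem}[Closure and compactness]\label{t:main}
Let $\Om\subset\R^n$ be open and $1\le p<\infty$. Let $\eps_k\to0^+$ and $u_k\in L^0(\Om;\R^n)$ satisfy
\begin{equation}\label{e:bound}
\sup_k\F^p_{\eps_k}(u_k,\Om)<\infty .
\end{equation}
Along a subsequence, the set $A:=\{x\in\Om:|u_k(x)|\to\infty\}$ has finite perimeter in $\Om$, and $u_k$ converges a.e.\ in $\Om\setminus A$ to a measurable map $u\colon\Om\setminus A\to\R^n$. If $u$ is extended to $A$ by any constant $c\in\R^n$, then $u\in\GSBD(\Om)$ and
\begin{equation}\label{e:liminf}
\int_\Om\varphi_p(e(u))\de x+\beta_p\Hn(J_u\cup\partial^*A)\le\liminf_{k\to\infty}\F^p_{\eps_k}(u_k,\Om).
\end{equation}
For all but countably many $c$ one has $\Hn(\partial^*A\setminus J_u)=0$. Finally,
\begin{equation}\label{e:p1}
\varphi_1(M)=\frac{\pi^{n/2}}2\Big(|M|^2+\frac12(\operatorname{tr}M)^2\Big),\qquad \beta_1=\frac{\pi^{(n+1)/2}}2 .
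\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{ADKT}, with every $c$ in place of almost every $c$. Two points concerning the formulation are explained in Remarks \ref{r:unbounded} and \ref{r:constants}.

The theorem presents two difficulties. The first is to find a limit for fields which are merely measurable. In \cite{ADKT} this is done by estimating the translations of $\arctan(u_k(x)\cdot\xi)$ in both $x$ and $\xi$, following \cite{AT}. The second is that \eqref{e:bound} controls an average over $\xi$, whereas the definition of $\GSBD$ \cite{DM} asks for one measure controlling every direction. The known proofs pass to the limit first, and then show that the space defined by the averaged bound is $\GSBD$. In \cite[Section 3]{ADKT} this takes an induction on the dimension, a blow-up argument, and the Besicovitch--Federer structure theorem. The shorter route of Chambolle and Crismale \cite{CC25} interpolates the limit on well-chosen lattices, proves a discrete Korn-type estimate and the convergence of the interpolants, and concludes by a compactness theorem in $\mathrm{GBD}$.

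\medskip
\noindent{\bf The present approach.}
We settle both difficulties at the level of the quantities
\[
b_u(x,y):=(u(y)-u(x))\cdot(y-x).
\]
On a triangle, $b_u(x,y)-b_u(x,z)$ differs from $u(x)\cdot(z-y)$ by an affine function of~$x$. Hence the components of $u_k$ are nearly affine on small cubes, and compactness follows (Proposition \ref{p:triangle}). On a parallelogram, the value of $b_u$ on one diagonal is a signed sum of its values on the sides and on the other diagonal. Averaging over the parallelograms with a given diagonal bounds the energy in that direction by the averaged energy (Proposition \ref{p:parallelogram}). Thus no intermediate function space has to be identified. What remains is a one-dimensional lower bound, which we prove in full. From the theory of $\GSBD$ we take only the definition and the slicing formulas for $e(u)$ and $J_u$, and the latter enter only once $u$ is known to be locally in $\GSBD$.

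Several ingredients come from earlier work. Compactness by comparison with piecewise affine maps, and the study of $A$ through its slices, are due to Chambolle and Crismale \cite{CC21}. They obtain the affine maps from the Korn--Poincar\'e inequality of \cite{CCF}; the triangle argument is an elementary form of the idea behind that inequality, namely to recover $u(x)$ from a few well-chosen points. The parallelogram identity is classical. It serves in \cite[Theorem 9.1]{DM}, \cite{ADKT}, and \cite{DMD} to show that directional derivatives are quadratic in $\xi$, and it is related to the rigidity of lattice cells used in \cite{CC25}. The telescoping of increments and the one-dimensional bound go back to \cite{Gob}; we prove the latter by a standard reduction to discrete energies (cf.\ \cite{Cha,GM,AFG}). The contribution of this paper is to apply the two identities directly to the nonlocal energies.

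\medskip
For completeness we also deduce \cite[Theorem 1.2]{ADKT}, which shows that the densities \eqref{e:densities} are optimal.

\begin{theorem}[$\Gamma$-convergence]\label{t:gamma}
As $\eps\to0$, the functionals $\F^p_\eps(\cdot,\Om)$ $\Gamma$-converge, with respect to convergence in measure, to
\[
\F^p(u,\Om):=\int_\Om\varphi_p(e(u))\de x+\beta_p\Hn(J_u),\qquad u\in\GSBD(\Om),
\]
extended by $+\infty$ to the rest of $L^0(\Om;\R^n)$.
\end{theorem}

\noindent{\bf Organization of the paper.}
Section \ref{s:notation} fixes the notation and states the slicing results that we quote. Section \ref{s:structure} contains the two identities and their consequences. Theorem \ref{t:main} is proved in Section \ref{s:proof} and Theorem \ref{t:gamma} in Section \ref{s:gamma}.

\section{Definitions and notation}\label{s:notation}

We work with Borel representatives. We write $B_r$ for the open ball of radius $r$ centered at $0$, $|E|$ for Lebesgue measure, and $\|\cdot\|_p$ for the norm of $L^p(\R^n,\gamma)$. Reduced boundaries are taken inside $\Om$. By H\"older's inequality, for every ball $B\subset\Om$ and every $R>0$,
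\begin{equation}\label{e:holder}
\int_{B_R}F_{\eps,\xi}(u,B)\de\xi\le C(n,p,R)\,\F^p_\eps(u,\Om).
\end{equation}
Formula \eqref{e:p1} follows from the Gaussian moments
\[
\int\xi_i\xi_j\xi_k\xi_l\de\gamma=\frac{\pi^{n/2}}4(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}),\qquad\int|\xi_1|\de\gamma=\pi^{(n-1)/2}.
\]
Each $\varphi_p$ is continuous, $2$-homogeneous, and positive away from $0$, so $\varphi_p(M)$ is comparable to $|M|^2$.

For $\xi\ne0$ and $y\in\Pi^\xi:=\xi^\perp$, set
\[
E^\xi_y:=\{t\in\R:y+t\xi\in E\},\qquad \hat u^\xi_y(t):=u(y+t\xi)\cdot\xi,\qquad m_\xi:=|\xi|\,\Hn\restr\Pi^\xi .
\]
The map $(y,t)\mapsto y+t\xi$ carries $m_\xi\otimes\mathcal L^1$ to $\Ln$. Therefore
\begin{equation}\label{e:fubini}
F_{\eps,\xi}(u,E)=\int_{\Pi^\xi}F_\eps(\hat u^\xi_y,E^\xi_y)\de m_\xi(y),
\end{equation}
where, for $I\subset\R$ and $v\colon I\to\R$,
\[
F_\eps(v,I):=\frac1\eps\int_{I\cap(I-\eps)}\arctan\bigg(\frac{(v(t+\eps)-v(t))^2}\eps\bigg)\de t .
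\]

\begin{definition}[{\cite[Definitions 4.1 and 4.2]{DM}}]\label{d:gsbd}
Let $U\subset\R^n$ be open and bounded. A measurable map $u\colon U\to\R^n$ is in $\GSBD(U)$ if there is a finite Borel measure $\lambda$ on $U$ with the following property. For every $\xi\in\Sn$, almost every slice $\hat u^\xi_y$ is in $\mathrm{SBV}_{loc}(U^\xi_y)$, and for every Borel set $E\subset U$
\[
\hat\mu^\xi_u(E):=\int_{\Pi^\xi}\bigg(\int_{E^\xi_y}|\nabla\hat u^\xi_y|\de t+\sum_{t\in E^\xi_y\cap J_{\hat u^\xi_y}}|[\hat u^\xi_y](t)|\wedge1\bigg)\de m_\xi(y)\le\lambda(E).
\]
\end{definition}

The integrand is measurable as soon as almost all slices are in $\mathrm{SBV}_{loc}$ \cite[Lemma 3.6]{DM}. By outer regularity of $\lambda$, it is enough to check the inequality on open sets.

\begin{remark}\label{r:unbounded}
For unbounded $\Om$, we write $u\in\GSBD(\Om)$ if $u\in\GSBD(U)$ for every bounded open $U\subset\Om$. The proof gives a single measure $\lambda$ on $\Om$, which is finite whenever $|\Om|<\infty$. When $|\Om|=\infty$ a finite $\lambda$ need not exist: on $\Om=\R$ the function $\log(1+x^2)$ has bounded energies by \eqref{e:upper} below, but its derivative is not integrable.
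\end{remark}

We use three standard facts, valid for every $\xi\neq0$. Here ``rectifiable'' means countably $(\Hn,n-1)$-rectifiable.

\begin{enumerate}
\item[(S1)] (Area formula, \cite[Theorem 2.91]{AFP}.) If $\Sigma$ is a rectifiable Borel set with unit normal $\nu$, then $\int_{\Pi^\xi}\#\Sigma^\xi_y\de m_\xi=\int_\Sigma|\nu\cdot\xi|\de\Hn$.

\item[(S2)] (\cite[Theorems 3.59, 3.103, 3.108]{AFP}.) If $A$ is Borel and $U$ is open and bounded, then $|D_\xi\chi_A|(U)=\int_{\Pi^\xi}|D\chi_{A^\xi_y}|(U^\xi_y)\de m_\xi$, both sides being possibly infinite. If $A$ has locally finite perimeter in $\Om$, then $\partial^*A$ is rectifiable, $|D\chi_A|=\Hn\restr\partial^*A$, and for a.e.\ $y$ the function $\chi_{A^\xi_y}$ is locally piecewise constant in $\Om^\xi_y$, with jump set $(\partial^*A)^\xi_y$.

\item[(S3)] (\cite[Theorems 6.2, 8.1, 9.1]{DM}.) If $u\in\GSBD(U)$, then its approximate jump set $J_u$ is rectifiable and it has an approximate symmetric gradient $e(u)\in L^1$. For a.e.\ $y\in\Pi^\xi$,
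\[
\nabla\hat u^\xi_y(t)=e(u)(y+t\xi)\xi\cdot\xi\ \text{ for a.e. }t,\qquad
J_{\hat u^\xi_y}=\{x\in J_u:[u](x)\cdot\xi\ne0\}^\xi_y .
\]
\end{enumerate}

\begin{remark}\label{r:constants}
In Lemma 4.6 of the arXiv version of \cite{ADKT}, the integrals defining $\varphi_p$ and $\beta_p$ carry an additional weight $|\xi|^p$. It comes from the Jacobian in $m_\xi$, which is in fact absorbed when the slices are integrated. The explicit formula for $p=1$ in \cite[Theorem 1.1]{ADKT} agrees with \eqref{e:densities}, and Theorem \ref{t:gamma} confirms \eqref{e:densities} for every $p$.
\end{remark}

\section{Structure of sequences with bounded energy}\label{s:structure}

We shall use repeatedly that $\arctan$ is increasing and subadditive on $[0,\infty)$.

\subsection{Triangles}
For any field $u$ and any three points of its domain,
\begin{equation}\label{e:triangle}
b_u(x,y)-b_u(x,z)=u(x)\cdot(z-y)-\big[u(z)\cdot(z-x)-u(y)\cdot(y-x)\big].
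\end{equation}
The term in square brackets is affine in $x$.

\begin{proposition}\label{p:triangle}
Let $\eps_k\to0^+$, assume \eqref{e:bound}, and let $\zeta\in\R^n$. Then a subsequence of $u_k\cdot\zeta$ converges a.e.\ in $\Om$ to a function with values in $[-\infty,\infty]$.
\end{proposition}

\begin{proof}
We may assume $|\zeta|=1$. The set $\Om$ is a countable union of cubes $Q$, each compactly contained in some ball $B\subset\Om$. By a diagonal argument, it suffices to show that $\arctan(u_k\cdot\zeta)$ is totally bounded in $L^1(Q)$ for each such cube. The function $\rho(s):=\arctan|s|$ is subadditive on $\R$, and
\begin{equation}\label{e:rho}
\rho(s)\le\eps+\arctan(s^2/\eps),\qquad|\arctan s-\arctan s'|\le2\rho(s-s').
\end{equation}
For the first inequality, distinguish $|s|\le\eps$ from $|s|>\eps$. For the second, note that among intervals of a given length $\arctan$ increases most on the one centered at $0$.

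Let $R:=\sqrt n+1$. Divide $Q$ into cubes $q$ of side $h$, so small that $Q+B_{2hR}\subset B$. Take $k$ with $\eps_k<h$, write $u=u_k$ and $\eps=\eps_k$, and choose an integer $N$ with $r:=N\eps\in[h,2h]$. Put $G(x,y):=\rho(b_u(x,y)/r)$. For $x\in Q$ and $\xi\in B_R$, the quantity
\[
b_u(x,x+r\xi)/r=(u(x+N\eps\xi)-u(x))\cdot\xi
\]
is a sum of $N$ increments of step $\eps\xi$ between points of $B$. By subadditivity and \eqref{e:rho},
\begin{equation}\label{e:chain}
\begin{split}
\int_QG(x,x+r\xi)\de x&\le N\int_{B\cap(B-\eps\xi)}\rho\big((u(x+\eps\xi)-u(x))\cdot\xi\big)\de x\\
&\le r\big(|B|+F_{\eps,\xi}(u,B)\big).
\end{split}
\end{equation}

For $y\in q$, identity \eqref{e:triangle} with $z=y+r\zeta$, divided by $r$, gives an affine function $a_y$ such that
\[
\rho\big(u(x)\cdot\zeta-a_y(x)\big)\le G(x,y)+G(x,y+r\zeta).
\]
If $x\in q$, both $y$ and $y+r\zeta$ lie in $x+rB_R$. Since $r\le2h$, it follows that
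\[
\frac1{|q|}\int_q\int_q\rho(u\cdot\zeta-a_y)\de x\de y\le2^{n+1}\int_q\int_{B_R}G(x,x+r\xi)\de\xi\de x .
\]
In each $q$ choose a point $y$ at which the inner integral on the left does not exceed its mean, and set $a:=a_y$ on $q$. Summing over $q$ and using \eqref{e:rho}, \eqref{e:chain}, and \eqref{e:holder}, we get
\begin{equation}\label{e:close}
\|\arctan(u_k\cdot\zeta)-\arctan a\|_{L^1(Q)}\le Ch,
\end{equation}
with $C$ independent of $h$ and $k$.

The set $\mathcal K_h:=\{\arctan a: a\text{ is affine on each }q\}$ is relatively compact in $L^1(Q)$. Indeed, a sequence of affine functions with bounded coefficients has a pointwise convergent subsequence. If the coefficients are unbounded, dividing by their norm shows that a subsequence tends to $+\infty$ or $-\infty$ at every point outside the zero set of a nonzero affine function. In both cases dominated convergence applies to the arctangents. By \eqref{e:close}, all but finitely many of the functions $\arctan(u_k\cdot\zeta)$ lie within distance $Ch$ of $\mathcal K_h$. As $h$ is arbitrarily small, the sequence is totally bounded.
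\end{proof}

\subsection{Parallelograms}
If $x_0+x_2=x_1+x_3$, then
\begin{equation}\label{e:parallelogram}
b_u(x_0,x_2)+b_u(x_1,x_3)=b_u(x_0,x_1)+b_u(x_1,x_2)+b_u(x_2,x_3)+b_u(x_3,x_0).
\end{equation}
Indeed, $u(x_0)$ is multiplied by $x_0-x_2$ on the left and by $(x_0-x_1)+(x_0-x_3)=x_0-x_2$ on the right, and the other vertices are handled by symmetry.

\begin{proposition}\label{p:parallelogram}
Let $\eps_k\to0^+$ and assume \eqref{e:bound}. Then there are a subsequence and a Radon measure $\mu$ on $\Om$ such that
\begin{equation}\label{e:every}
\limsup_{k\to\infty}F_{\eps_k,\xi}(u_k,U)\le\mu(\overline U)\qquad\text{for every $\xi\in\Sn$ and every open $U\Subset\Om$.}
\end{equation}
\end{proposition}

\begin{proof}
Consider the energy density
\[
f_k(x,\eta):=\frac1{\eps_k}\arctan\bigg(\frac{b_{u_k}(x,x+\eps_k\eta)^2}{\eps_k^3}\bigg),
\]
set equal to $0$ if $x+\eps_k\eta\notin\Om$, and define Radon measures on $\Om$ by
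\[
\mu_k(E):=\frac{25}{|B_1|}\int_{B_3}\int_Ef_k(x,\eta)\de x\de\eta .
\]
If $K$ is a compact subset of a ball $B\subset\Om$ and $k$ is large, then $\int_Kf_k(x,\eta)\de x\le F_{\eps_k,\eta}(u_k,B)$ for all $\eta\in B_3$. By \eqref{e:holder} the measures $\mu_k$ are thus locally uniformly bounded, and a subsequence converges locally weakly$^*$ to a Radon measure $\mu$.

Fix $\xi$ and $U$, and let $K\subset\Om$ be a compact neighborhood of $\overline U$. For $x\in U$, $\eta\in B_1$, and $k$ so large that $U+B_{2\eps_k}\subset K$, apply \eqref{e:parallelogram} to the points
\[
x_0=x,\qquad x_1=x+\eps_k\eta,\qquad x_2=x+\eps_k\xi,\qquad x_3=x+\eps_k(\xi-\eta),
\]
all of which lie in $K$. Since
$\arctan\big((\sum_{i=1}^5s_i)^2\big)\le\arctan\big(5\sum_is_i^2\big)\le5\sum_i\arctan(s_i^2)$, we obtain
\[
f_k(x,\xi)\le5\big[f_k(x_0,\eta)+f_k(x_3,\eta)+f_k(x_0,\xi-\eta)+f_k(x_1,\xi-\eta)+f_k(x_1,\xi-2\eta)\big].
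\]
Integrate over $x\in U$. With $\Phi_k(\eta):=\int_Kf_k(x,\eta)\de x$, this gives
\[
F_{\eps_k,\xi}(u_k,U)\le10\,\Phi_k(\eta)+10\,\Phi_k(\xi-\eta)+5\,\Phi_k(\xi-2\eta).
\]
The three arguments on the right are affine functions of $\eta$ which map $B_1$ into $B_3$ and do not decrease volume. Averaging over $\eta\in B_1$ therefore yields $F_{\eps_k,\xi}(u_k,U)\le\mu_k(K)$. Now use $\limsup_k\mu_k(K)\le\mu(K)$ and let $K$ decrease to $\overline U$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Preliminary results}
The first lemma bounds the bulk and surface terms separately in dimension one. The second will allow us to add the two bounds.

\begin{lemma}\label{l:1d}
Let $I\subset\R$ be open and bounded and let $\eps_k\to0^+$. Suppose that the measurable functions $v_k\colon I\to\R$ converge a.e.\ to $v\colon I\to[-\infty,\infty]$, and that $L:=\liminf_kF_{\eps_k}(v_k,I)<\infty$. Then there is a finite set $S\subset I$ such that, on each component of $I\setminus S$, either $|v|=\infty$ a.e.\ or $v\in H^1$. Setting $v':=0$ where $|v|=\infty$, we have
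\[
\int_I|v'|^2\de t\le L\qquad\text{and}\qquad\frac\pi2\,\#S\le L .
\]
\end{lemma}

\begin{proof}
Pass to a subsequence along which $L$ is a limit, and extend $v_k$ and $v$ by $0$ to~$\R$. For $s\in(0,1)$ consider the nodes $t_j:=\eps_k(s+j)$, $j\in\mathbb Z$, and the step function $v_k^s:=v_k(t_j)$ on $[t_j,t_{j+1})$. Set
\[
a_j:=\frac{(v_k(t_{j+1})-v_k(t_j))^2}{\eps_k},\qquad W_k(s):=\sum_{j:\,[t_j,t_{j+1}]\subset I}\arctan a_j .
\]
Changing variables, we find $\int_0^1W_k(s)\de s\le F_{\eps_k}(v_k,I)$ and
\[
\int_0^1\|\arctan v_k^s-\arctan v\|_{L^1(\R)}\de s=\int_0^1\|\arctan v_k(\cdot-\eps_kr)-\arctan v\|_{L^1(\R)}\de r .
\]
The last integral tends to $0$ by dominated convergence and the continuity of translations. So, along a subsequence, $\arctan v_k^s\to\arctan v$ in $L^1$ for a.e.\ $s$. By Fatou's lemma, $\liminf_kW_k(s)\le L$ on a set of positive measure. We may therefore fix $s$ and a further subsequence such that $v_k^s\to v$ a.e.\ and $\lim_kW_k(s)\le L$.

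Let $T>0$, and call a cell $[t_j,t_{j+1}]\subset I$ \emph{broken} if $a_j>T$. There are at most $W_k(s)/\arctan T$ broken cells. Along a subsequence depending on $T$, their number is constant and each converges to a point. Let $S_T$ be the set of those limit points which lie in $I$.

Let $w_k$ be the piecewise affine interpolation of $v_k$ at the nodes, and let $K\subset I\setminus S_T$ be a finite union of compact intervals. For large $k$, every cell meeting $K$ lies in $I$ and is not broken. On such a cell $\int|w_k'|^2\de t=a_j\le\frac T{\arctan T}\arctan a_j$ by concavity. Hence
\[
\int_K|w_k'|^2\de t\le\frac T{\arctan T}\,W_k(s),\qquad\sup_K|w_k-v_k^s|\le\sqrt{T\eps_k}.
\]
On each interval of $K$, the functions $w_k$ thus converge a.e.\ to $v$ and have uniformly bounded oscillation. So either $|v|=\infty$ a.e.\ there, or $w_k$ is bounded in $H^1$ and converges weakly to $v$. Letting $K$ exhaust $I\setminus S_T$, we obtain the stated alternative on every component of $I\setminus S_T$, together with
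\[
\int_I|v'|^2\de t\le\frac{T}{\arctan T}\,L,\qquad\#S_T\le\frac L{\arctan T}.
\]
Take for $S$ a set of least cardinality among the $S_T$. Then let $T\to0$ in the first inequality and $T\to\infty$ in the second.
\end{proof}

\begin{lemma}\label{l:balls}
Let $\sigma$ be a Radon measure on $\Om$, $X$ a separable Banach space, and $g\in L^1_{loc}(\Om,\sigma;X)$. Then
\[
\int_\Om\|g\|\de\sigma\le\sup_{\mathscr B}\sum_{B\in\mathscr B}\Big\|\int_Bg\de\sigma\Big\|,
\]
where $\mathscr B$ ranges over the finite families of disjoint open balls $B\Subset\Om$.
\end{lemma}

\begin{proof}
Apply the Lebesgue differentiation theorem to the functions $\|g-z\|$, with $z$ in a countable dense subset of $X$. It follows that, for $\sigma$-a.e.\ $x$, the $\sigma$-mean of $\|g-g(x)\|$ over $x+B_r$ tends to $0$ with $r$. Fix $\theta\in(0,1)$. If $x$ is such a point and $g(x)\ne0$, then all small balls $B$ centered at $x$ satisfy
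\[
\theta\int_B\|g\|\de\sigma\le\Big\|\int_Bg\de\sigma\Big\|,
\]
and all but countably many of them satisfy $\sigma(\partial B)=0$. Given a compact set $K\subset\Om$, the Vitali--Besicovitch covering theorem \cite[Theorem 2.19]{AFP} provides countably many disjoint balls of this kind covering $\sigma$-almost all of $K\cap\{g\ne0\}$. Hence the supremum is at least $\theta\int_K\|g\|\de\sigma$. Let $\theta\to1$ and $K\nearrow\Om$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Step 1 constructs the limit and Step 2 describes its slices. Step 3 proves the regularity of $A$ and $u$ locally, Step 4 proves \eqref{e:liminf}, and Step 5 draws the global conclusions.

\medskip
\noindent\textbf{Step 1: the limit.}
By Propositions \ref{p:triangle} and \ref{p:parallelogram}, we may assume that \eqref{e:every} holds and that each component of $u_k$ converges a.e.\ in $[-\infty,\infty]$. Up to a null set, $A$ is the set where some component has an infinite limit. So $u_k$ converges a.e.\ in $\Om\setminus A$ to a measurable map $u$ with values in $\R^n$.

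By rotation invariance, $\int e^{-|z\cdot\xi|}\de\gamma(\xi)=\int e^{-|z||\xi_1|}\de\gamma(\xi)\to0$ as $|z|\to\infty$. Hence $e^{-|u_k(x)\cdot\xi|}\to0$ in $L^1(A\times\R^n,\gamma\otimes\gamma)$. After one more extraction, a.e.\ $\xi\ne0$ satisfies
\[
|u_k\cdot\xi|\to\infty\quad\text{a.e.\ in }A.
\]
We call such $\xi$ \emph{generic}. The subsequence is now fixed. Choose any $c\in\R^n$ and set $u:=c$ on $A$. For $U\Subset\Om$ open, define
\[
\ell(\xi,U):=\liminf_{k\to\infty}F_{\eps_k,\xi}(u_k,U).
\]
By Fatou's lemma, every finite family $\mathscr B$ of disjoint balls $B\Subset\Om$ satisfies
\begin{equation}\label{e:fatou}
\sum_{B\in\mathscr B}\|\ell(\cdot,B)\|_p\le\liminf_{k\to\infty}\F^p_{\eps_k}(u_k,\Om)<\infty .
\end{equation}

\medskip
\noindent\textbf{Step 2: the slices.}
Fix $\xi\ne0$ and an open set $U\Subset\Om$ with $\ell(\xi,U)<\infty$. By Proposition \ref{p:triangle}, there is an auxiliary subsequence along which $\ell(\xi,U)$ is a limit and $u_k\cdot\xi$ converges a.e.\ to some $v\colon\Om\to[-\infty,\infty]$. Note that $v=u\cdot\xi$ a.e.\ outside $A$. Let $L(y)$ be the lower limit of $F_{\eps_k}((\hat u_k)^\xi_y,U^\xi_y)$ along this subsequence. By \eqref{e:fubini} and Fatou's lemma,
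\begin{equation}\label{e:L}
\int_{\Pi^\xi}L\de m_\xi\le\ell(\xi,U).
\end{equation}
For a.e.\ $y$, Lemma \ref{l:1d} therefore applies on $U^\xi_y$, with limit $v_y(t):=v(y+t\xi)$. It gives a finite set $S_y$ with
\begin{equation}\label{e:slice}
\int_{U^\xi_y}|v_y'|^2\de t\le L(y),\qquad\frac\pi2\,\#S_y\le L(y).
\end{equation}
We shall not need any measurability of $y\mapsto S_y$. If $\xi$ is generic, then $A=\{|v|=\infty\}$ up to a null set, and so for a.e.\ $y$
\begin{equation}\label{e:generic}
\begin{gathered}
\text{on each component of $U^\xi_y\setminus S_y$, the function $\chi_{A^\xi_y}$ is a.e.\ constant}\\
\text{and $\hat u^\xi_y$ belongs to $H^1$, with derivative $v_y'$.}
\end{gathered}
\end{equation}

\medskip
\noindent\textbf{Step 3: local regularity of $A$ and $u$.}
Let $B\Subset\Om$ be a ball. By \eqref{e:fatou}, a.e.\ $\xi$ is generic and has $\ell(\xi,B)<\infty$. For these $\xi$, (S2) and \eqref{e:L}--\eqref{e:generic} give $|D_\xi\chi_A|(B)\le\ell(\xi,B)<\infty$. Choosing a basis of such vectors, we see that $A$ has locally finite perimeter in $\Om$.

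Now let $\xi\in\Sn$ be \emph{arbitrary} and let $U\Subset\Om$ be open. By \eqref{e:every} we have $\ell(\xi,U)\le\mu(\overline U)<\infty$, so Step 2 applies. For a.e.\ $y$, the set $S_y\cup(\partial^*A\cap U)^\xi_y$ is finite by (S1). By (S2), each component of its complement in $U^\xi_y$ lies, up to a null set, either inside or outside $A^\xi_y$. In the first case $\hat u^\xi_y=c\cdot\xi$ there. In the second case $\hat u^\xi_y=v_y$, which is then finite and hence in $H^1$. Thus $\hat u^\xi_y\in\mathrm{SBV}_{loc}(U^\xi_y)$. Using $|v_y'|\le1+|v_y'|^2$, \eqref{e:slice}, (S1), and \eqref{e:L}, we get
\[
\hat\mu^\xi_u(U)\le|U|+2\int_{\Pi^\xi}L\de m_\xi+\Hn(\partial^*A\cap U)\le\lambda(\overline U),
\]
where $\lambda:=\Ln+2\mu+\Hn\restr\partial^*A$ is a Radon measure on $\Om$ which does not depend on $\xi$. Exhausting $U$ by open sets compactly contained in it improves this to $\hat\mu^\xi_u(U)\le\lambda(U)$. By Definition \ref{d:gsbd}, $u\in\GSBD(U)$ for every open $U\Subset\Om$.

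\medskip
\noindent\textbf{Step 4: the lower bound.}
We may now use (S3). The set $\Sigma:=J_u\cup\partial^*A$ is rectifiable, and in particular $\sigma$-finite for $\Hn$. Let $\nu$ be its unit normal. For each $x\in J_u$ we have $[u](x)\cdot\xi\neq0$ for a.e.\ $\xi$. By Fubini's theorem, for a.e.\ $\xi$ we have $[u]\cdot\xi\ne0$ at $\Hn$-a.e.\ point of $J_u$.

Fix a ball $B\Subset\Om$ and apply Step 2 with $U=B$. By (S2), (S3), and \eqref{e:generic}, for a.e.\ $\xi$ and a.e.\ $y\in\Pi^\xi$ we have
\[
(\Sigma\cap B)^\xi_y\subset S_y,\qquad e(u)(y+t\xi)\xi\cdot\xi=v_y'(t)\quad\text{for a.e. }t\in B^\xi_y .
\]
Insert this in \eqref{e:slice} and integrate in $y$. By (S1) and \eqref{e:L}, for a.e.\ $\xi$,
\begin{equation}\label{e:two}
\int_B|e(u)\xi\cdot\xi|^2\de x\le\ell(\xi,B),\qquad\frac\pi2\int_{\Sigma\cap B}|\nu\cdot\xi|\de\Hn\le\ell(\xi,B).
\end{equation}
Since $\ell(\cdot,B)\in L^1(\gamma)$, integration in $\xi$ shows that $e(u)\in L^2(B)$ and $\Hn(\Sigma\cap B)<\infty$.

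Consequently $\sigma:=\Ln+\Hn\restr\Sigma$ is a Radon measure on $\Om$, and its two summands are mutually singular. Let $X:=L^p(\gamma)\times L^p(\gamma)$, normed by the maximum of the two norms, and define $g\in L^1_{loc}(\Om,\sigma;X)$ by
\[
g(x)(\xi):=\begin{cases}\big(|e(u)(x)\xi\cdot\xi|^2,\ 0\big)&\text{if }x\notin\Sigma,\\[1mm]
\big(0,\ \tfrac\pi2|\nu(x)\cdot\xi|\big)&\text{if }x\in\Sigma.\end{cases}
\]
Then $\|g\|=\varphi_p(e(u))$ outside $\Sigma$ and, by rotation invariance, $\|g\|=\beta_p$ on $\Sigma$. So $\int_\Om\|g\|\de\sigma$ is the left-hand side of \eqref{e:liminf}. The two components of $\int_Bg\de\sigma$ are the left-hand sides in \eqref{e:two}, whence $\|\int_Bg\de\sigma\|\le\|\ell(\cdot,B)\|_p$. Lemma \ref{l:balls} and \eqref{e:fatou} now give \eqref{e:liminf}.

\medskip
\noindent\textbf{Step 5: conclusion.}
By \eqref{e:liminf}, $e(u)\in L^2(\Om)$ and $\Hn(\Sigma)<\infty$. In particular, $A$ has finite perimeter in $\Om$. By Step 3, (S1), and (S3), applied on an exhaustion of $\Om$, for every $\xi\in\Sn$ almost all slices of $u$ are in $\mathrm{SBV}_{loc}(\Om^\xi_y)$ and
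\[
\hat\mu^\xi_u\le|e(u)|\,\Ln+\Hn\restr J_u\qquad\text{on }\Om .
\]
The measure on the right is finite on every Borel subset of $\Om$ of finite volume. Hence $u\in\GSBD(\Om)$.

Finally, write $u^c$ for the extension by $c$, and let $N_c:=\partial^*A\setminus J_{u^c}$. Let $c\ne c'$ and $(c-c')\cdot\xi\neq0$. Since $u^c-u^{c'}=(c-c')\chi_A$, wherever $\chi_{A^\xi_y}$ jumps, so does the slice of $u^c$ or that of $u^{c'}$. By (S2) and (S3), $(N_c\cap N_{c'})^\xi_y$ is empty for a.e.\ $y$. Integrating (S1) in $\xi$ gives $\Hn(N_c\cap N_{c'})=0$. As $\Hn(\partial^*A)<\infty$, only countably many of the sets $N_c$ can have positive measure. \qed

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence}\label{s:gamma}

\begin{proof}[Proof of Theorem \ref{t:gamma}]
Let $u_k\to u$ in measure, with $\liminf_k\F^p_{\eps_k}(u_k,\Om)<\infty$. Pass to a subsequence which realizes the lower limit and converges a.e. Then Theorem \ref{t:main} applies with $|A|=0$ and gives the liminf inequality.

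As in \cite{Gob,ADKT}, constant sequences are recovery sequences. Let $I$ be an open interval and $v\in\mathrm{SBV}_{loc}(I)$. The points $t\in I\cap(I-\eps)$ for which $[t,t+\eps]$ meets $J_v$ form a set of measure at most $\eps\,\#J_v$, on which we bound the arctangent by $\pi/2$. At almost every other point it is at most $\int_t^{t+\eps}|\nabla v|^2$, by the Cauchy--Schwarz inequality. Hence
\[
F_\eps(v,I)\le\int_I|\nabla v|^2\de t+\frac\pi2\,\#J_v .
\]
For $u\in\GSBD(\Om)$ and a ball $B\subset\Om$, we deduce from \eqref{e:fubini}, (S1), and (S3) that
\[
F_{\eps,\xi}(u,B)\le\int_B|e(u)\xi\cdot\xi|^2\de x+\frac\pi2\int_{J_u\cap B}|\nu_u\cdot\xi|\de\Hn .
\]
Minkowski's integral inequality gives $\|F_{\eps,\cdot}(u,B)\|_p\le\F^p(u,B)$. Summing over disjoint balls, we conclude that
\begin{equation}\label{e:upper}
\F^p_\eps(u,\Om)\le\F^p(u,\Om)\qquad\text{for every }\eps>0,
\end{equation}
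which proves the limsup inequality.
\end{proof}

\end{document}
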